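# General classification theorems for learning algebraic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhenov, Cipriani, Jain, San Mauro and Stephan characterized several criteria for learning countable families of structures in terms of infinitary sentences. We characterize every criterion given by a Borel acceptance condition. These criteria form a well-ordered chain, and five of its first six terms are Fin, co, nUs, Ex and PL. We then prove a converse to the Pullback Theorem. It shows that, for finite families and for Ex-learnable families, $E$-learnability is determined by infinitary sentences for every equivalence relation $E$. A counterexample shows that this fails for general families. Finally, we compute the learning power of transfinite Friedman–Stanley jumps, and we settle an open question by showing that $Z_0$ and $E_3$ have the same learning power.

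## 1. Introduction

### 1.1. Setting

A *family* $K$ is a countable set of pairwise nonisomorphic structures with domain $\omega$ in a countable relational signature. We identify structures with their atomic diagrams, which are points of Baire space $\mathcal N=\omega^\omega$. Let $\mathrm{Iso}(A)$ be the set of copies of $A$, and let $\mathrm{LD}(K)=\bigcup_{A\in K}\mathrm{Iso}(A)$.

Following [1], $K$ is *$E$-learnable* if isomorphism on $\mathrm{LD}(K)$ is continuously reducible to the equivalence relation $E$. We write $\le_c$ for continuous reducibility. As in [1], there are no computability restrictions.

For $1\le\alpha<\omega_1$, let $\tau_\alpha=\tau_\alpha(K)$ consist of the subsets of $K$ defined by infinitary $\Sigma_\alpha$ sentences. Since $K$ is countable, this is a topology. Write $A\sqsubseteq_\alpha B$ if every $\Sigma_\alpha$ sentence true in $A$ is true in $B$. We count $1$ as a successor ordinal.

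### 1.2. Previous results

The main characterizations collected in [1] can be stated as follows.

| Property of $\tau_\alpha$ | Name in [1] | $\alpha=1$ | $\alpha=2$ |
|---|---|---|---|
| discrete | $\Sigma_\alpha$-strong antichain | Fin | Ex |
| $T_1$ | $\Sigma_\alpha$-antichain | co | PL |
| $T_D$ | solid $\Sigma_\alpha$-partial order | nUs | |
| $T_0$ | $\Sigma_\alpha$-partial order | $E_{range}$ | $E_{set}$ |

Here $T_D$ means that each singleton is a difference of two open sets. The entry for Ex is from [2], and that for $E_{set}$ is from [4]. Separation axioms also occur in learning from positive data [15].

Three further lines of work are relevant.

* Cipriani, Marcone and San Mauro [4] proved that, for finite $n\geq1$, the $n$-th Friedman–Stanley jumps of $=_\omega$ and $=_{\mathcal N}$ learn exactly the $\Sigma_{2n-1}$- and $\Sigma_{2n}$-partial orders, respectively.
* Bazhenov, Cipriani and San Mauro [3] showed that $E_0,E_1,E_2$ have the power of Ex and that $E_3$ is strictly stronger. Whether the density relation $Z_0$ has the same power as $E_3$ is stated as open in [1, §2.4].
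* The relativized Pullback Theorem [2, 5] says that a continuous reduction between families induces a map that is continuous for every $\tau_\alpha$. Converses are known for pairs, by Ash and Knight [6], and for the particular configuration in Montalbán's tree-of-structures theorem [8].

### 1.3. New results

Let $P\subseteq\mathcal N$. Call $K$ *$P$-learnable* if for each $A\in K$ there is a continuous $f_A:\mathrm{LD}(K)\to\mathcal N$ with $f_A^{-1}(P)=\mathrm{Iso}(A)$. Thus the learner emits a stream of signals about each hypothesis, and exactly the stream of the correct hypothesis must meet the acceptance condition $P$.

A space is $T_{1/2}$ if every singleton is open or closed.

**Theorem A.** *Let $P\ne\emptyset,\mathcal N$ be Borel, and let $\alpha\ge1$ be least with $P\in\mathbf\Delta^0_{\alpha+1}$. A family is $P$-learnable if and only if its topology $\tau_\alpha$ is*

1. *discrete, when $P\in\mathbf\Sigma^0_\alpha$;*
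2. *$T_1$, when $P\in\mathbf\Pi^0_\alpha\setminus\mathbf\Sigma^0_\alpha$;*
3. *$T_{1/2}$, when $P$ is in neither class but is the union of a $\mathbf\Sigma^0_\alpha$ set and a $\mathbf\Pi^0_\alpha$ set;*
4. *$T_D$, otherwise.*

*Ordered first by $\alpha$ and then as listed, these criteria are strictly increasing, except that (2)–(4) coincide at limit $\alpha$.*

A classical learner produces streams by signalling $1$ for its current conjecture and $0$ for all others. The criteria Fin, co, nUs, Ex and PL then give the conditions

$$\text{some }1,\qquad 0^\omega,\qquad 0^n1^\omega\text{ for some }n,\qquad\text{eventually }1,\qquad\text{infinitely many }1\text{s}.$$

For these five sets, Theorem A returns exactly the classes in the table. Hence the complete chain begins

$$\mathrm{Fin}<\mathrm{co}<\{K:\tau_1\text{ is }T_{1/2}\}<\mathrm{nUs}<\mathrm{Ex}<\mathrm{PL}<\cdots.$$

The next theorem concerns arbitrary equivalence relations. Call $K$ *locally finite* if each member satisfies a $\Sigma_2$ sentence having only finitely many models in $K$. Finite families and Ex-learnable families are locally finite. Call two families *syntactically equivalent* if some bijection between them is a homeomorphism for every $\tau_\alpha$.

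**Theorem B.**

(a) *Let $K$ be locally finite, let a Polish group $G$ act continuously on a Polish space $Y$, and let $f$ assign an orbit to each member of $K$. There is a continuous $\Gamma:\mathrm{LD}(K)\to Y$ with $\Gamma(\mathrm{Iso}(A))\subseteq f(A)$ for all $A\in K$ if and only if*

$$\{A:f(A)\subseteq V\}\in\tau_\alpha(K)\quad\text{for every }\alpha\text{ and every invariant }V\in\mathbf\Sigma^0_\alpha(Y).\tag{$*$}$$

(b) *There are syntactically equivalent $E_{range}$-learnable families of graphs $K,K'$ and a Borel equivalence relation $E$ such that $K'$ is $E$-learnable and $K$ is not.*

For any such action, (a) says that a locally finite $K$ is learnable by the orbit equivalence relation exactly when some injective $f$ satisfies $(*)$. For the logic action it is a converse to the Pullback Theorem. In particular, a finite family reduces to another family if and only if some injection preserves every $\sqsubseteq_\alpha$.

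It follows that syntactically equivalent locally finite families are learnable by the same equivalence relations. Part (b) shows that local finiteness cannot be dropped.

Following [4], call $E$ *compact for learning* if a family is $E$-learnable whenever all its pairs are.

**Corollary.** *Let $E$ be an equivalence relation on a topological space which learns some pair but not every pair. If $E\times E\le_cE$, then for some $\alpha$ the finite $E$-learnable families are exactly the finite $\Sigma_\alpha$-antichains, or exactly the finite $\Sigma_\alpha$-partial orders. If instead $E$ is compact for learning, the same alternative holds for all families.*

The four finitary degrees found in [1] are the first four of these possibilities.

The jump $E^+$ relates two sequences when they enumerate the same set of $E$-classes. Put $E^{0+}=E$, $E^{(\xi+1)+}=(E^{\xi+})^+$, and $E^{\lambda+}=\prod_{\xi<\lambda}E^{\xi+}$ for limit $\lambda$. For Borel $E$, let $r(E)$ be the least $\alpha\ge1$ such that, for every class $C$ and every countable set $\mathcal A$ of other classes, some $\mathbf\Sigma^0_\alpha$ set contains $C$ and misses $\bigcup\mathcal A$.

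**Theorem C.** *Let $E$ be a Borel equivalence relation on a nonempty Polish space with $(=_\omega\times E)\le_cE$, and let $r=r(E)$.*

(a) *$E^+$ learns exactly the $\Sigma_r$-partial orders.*

(b) *If $r$ is a successor and $1\le\xi<\omega_1$, then $E^{\xi+}$ learns exactly the $\Sigma_{h(\xi)}$-partial orders. Here, for $1\le n<\omega$ and limit $\lambda$,*

$$h(n)=r+(2n-2),\qquad h(\lambda)=r+\lambda,\qquad h(\lambda+n)=r+\lambda+(2n-1).$$

Since $r(=_\omega)=1$ and $r(=_{\mathcal N})=2$, the main theorem of [4] is the case of these two relations and finite $\xi$.

For an ideal $I$ on $\omega$, let $x\mathrel{E_I}y$ mean $x\triangle y\in I$.

**Theorem D.** *Let $I$ be a proper analytic P-ideal containing the finite sets. If $I$ is $F_\sigma$, then $E_I$ has the learning power of $E_0$. Otherwise it has the learning power of $E_3$. In particular, $Z_0\equiv_{\mathrm{Learn}}E_3$.*

## 2. Tools

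We use Borel determinacy and the following facts from [11].

* Every nonempty Polish space is a continuous open image of $\mathcal N$.
* Orbits of continuous Polish group actions are Borel.
* (Wadge) For Borel $P,Q\subseteq\mathcal N$, either $Q$ is a continuous preimage of $P$, or $\mathcal N\setminus P$ is a continuous preimage of $Q$.
* (Hausdorff–Kuratowski) For every $P\in\mathbf\Delta^0_{\alpha+1}(\mathcal N)$ there is an increasing sequence $(U_\eta)_{\eta<\theta}$ of $\mathbf\Sigma^0_\alpha$ sets, $\theta<\omega_1$, such that $P$ is a union of some of the layers $U_\eta\setminus\bigcup_{\zeta<\eta}U_\zeta$.
* (Kuratowski) Countably many $\mathbf\Sigma^0_\beta$ subsets of a Polish space can be made open in a finer Polish topology consisting of $\mathbf\Sigma^0_\beta$ sets.

The two lemmas below are also standard.

**Lemma 1.** *Let $p:Z\to Y$ be a continuous open map of Polish spaces. For Borel $V\subseteq Z$, put*

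$$p^\Delta V=\{y:V\cap p^{-1}(y)\text{ is nonmeager in }p^{-1}(y)\}.$$

*This operation commutes with countable unions and preserves each class $\mathbf\Sigma^0_\alpha$.*

*Proof.* The statement about unions is clear. For open $V$ we have $p^\Delta V=p(V)$. By the Baire property,

$$p^\Delta(Z\setminus V)=\bigcup_U\big(p(U)\setminus p^\Delta(V\cap U)\big),$$

where $U$ ranges over a countable basis. Now use induction on $\alpha$. ∎

Applying this to the projection $G\times Y\to Y$ gives the same properties for the Vaught transform

$$V^\Delta=\{y:\{g:gy\in V\}\text{ is nonmeager}\}.$$

This set is invariant. It contains every orbit contained in $V$ and misses every orbit disjoint from $V$.

By Vaught's theorem [12], the invariant $\mathbf\Sigma^0_\alpha$ sets of structures are exactly those defined by $\Sigma_\alpha$ sentences. For Borel $V\subseteq\mathrm{LD}(K)$, put $\widehat V=\{A\in K:A\in V^\Delta\}$. If $V$ is relatively $\mathbf\Sigma^0_\alpha$, then $\widehat V\in\tau_\alpha$. In particular, for $U\subseteq K$,

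$$U\in\tau_\alpha\iff\mathrm{LD}(U)\text{ is }\mathbf\Sigma^0_\alpha\text{ in }\mathrm{LD}(K).\tag{1}$$

For orbits $C,D$, write $C\sqsubseteq_\alpha D$ if every invariant $\mathbf\Sigma^0_\alpha$ set containing $C$ contains $D$. Equivalently, no $\mathbf\Sigma^0_\alpha$ set contains $C$ and misses $D$. This agrees with the notation for structures. Let $\equiv_\alpha$ be the associated equivalence relation. Then:

* **(O1)** $C\sqsubseteq_\alpha D$ implies $C\equiv_\beta D$ for $1\le\beta<\alpha$.
* **(O2)** If $C\ne D$, there is a least $\alpha$ with $C\not\equiv_\alpha D$, and it is a successor.

For (O1), use $\mathbf\Sigma^0_\beta\cup\mathbf\Pi^0_\beta\subseteq\mathbf\Sigma^0_\alpha$. For (O2), such an $\alpha$ exists because orbits are Borel. It is not a limit $\lambda$, since by taking Vaught transforms every invariant $\mathbf\Sigma^0_\lambda$ set is a union of invariant sets of lower classes.

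**Lemma 2** (cf. [14]). *Let $C,D$ be disjoint Borel subsets of a Polish space $Y$, and suppose no $\mathbf\Sigma^0_\alpha$ set contains $C$ and misses $D$. For each $Q\in\mathbf\Sigma^0_\alpha(\mathcal N)$, some continuous map $\mathcal N\to Y$ sends $Q$ into $D$ and its complement into $C$.*

*Proof.* Fix a continuous open surjection $\pi:\mathcal N\to Y$. Players I and II build $x,z\in\mathcal N$, respectively. Player II wins if $x\in Q$ and $\pi(z)\in D$, or if $x\notin Q$ and $\pi(z)\in C$.

A winning strategy for I would pull $Q$ back to a $\mathbf\Sigma^0_\alpha$ set $W$ containing $\pi^{-1}(C)$ and missing $\pi^{-1}(D)$. Then $\pi^\Delta W$ would contradict the hypothesis. So II has a winning strategy, which gives the map. ∎

## 3. Proof of Theorem A

The collapse to finitely many possibilities at each level adapts the analysis of Scott complexity in [9, 10]. Put $X=\mathrm{LD}(K)$.

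**Necessity.** Suppose $\mathrm{Iso}(A)=f_A^{-1}(P)$. Cases 1 and 2 follow from (1).

In case 3, write $\mathrm{Iso}(A)=V\cup(X\setminus W)$ with $V,W$ relatively $\mathbf\Sigma^0_\alpha$. Then $\widehat V\subseteq\{A\}$ and $\widehat W\supseteq K\setminus\{A\}$. If $A\in\widehat V$, then $\{A\}$ is open. Otherwise $A\notin\widehat W$, because $W\cap\mathrm{Iso}(A)\subseteq V$. In that case $\{A\}$ is closed.

In case 4, take the Hausdorff–Kuratowski sequence for $P$. Put $V_\eta=f_A^{-1}(U_\eta)$ and $W_\eta=\bigcup_{\zeta<\eta}V_\zeta$. The sets $V_\eta$ cover $\mathrm{Iso}(A)$, so there is a least $\eta$ with $A\in\widehat{V_\eta}$. Thus $A\in\widehat{V_\eta}\setminus\widehat{W_\eta}$.

Every member of $\widehat{V_\eta}\setminus\widehat{W_\eta}$ has a copy in the layer $V_\eta\setminus W_\eta$. This layer therefore meets $f_A^{-1}(P)$, and so is contained in it. Hence $\widehat{V_\eta}\setminus\widehat{W_\eta}=\{A\}$.

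**Sufficiency.** By Wadge's lemma, the continuous preimages of $P$ include:

* all $\mathbf\Sigma^0_\alpha$ sets, if $P\notin\mathbf\Pi^0_\alpha$;
* all $\mathbf\Pi^0_\alpha$ sets, if $P\notin\mathbf\Sigma^0_\alpha$;
* all differences of two $\mathbf\Sigma^0_\alpha$ sets, in case 4.

Unless $P\in\mathbf\Delta^0_\alpha$, the stated property of $\tau_\alpha$ makes each $\mathrm{Iso}(A)$ the trace on $X$ of one of these preimages, and we are done.

Suppose $P\in\mathbf\Delta^0_\alpha$, so that $\tau_\alpha$ is assumed discrete. By minimality, $\alpha$ is $1$ or a limit. If $\alpha=1$, then $\mathrm{Iso}(A)$ is clopen in $X$, and a two-valued $f_A$ works. If $\alpha$ is a limit, a disjunct of a sentence isolating $A$ shows that $\{A\}\in\tau_\beta$ for some $\beta<\alpha$. Since $P\notin\mathbf\Pi^0_\beta$, Wadge's lemma applies again.

**The chain.** Clearly discrete $\Rightarrow T_1\Rightarrow T_{1/2}\Rightarrow T_D$. If $\tau_\alpha$ is $T_D$, then $\tau_{\alpha+1}$ is discrete. At a limit $\lambda$ the topology $\tau_\lambda$ has a clopen basis, so $T_0$ implies $T_1$. It remains to prove strictness.

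Let $\alpha$ be a successor. Fix $A\sqsubseteq_\alpha B$ with $B\not\sqsubseteq_\alpha A$. For $\alpha=1$, take infinite graphs with no edge and with one edge. For larger $\alpha$, such pairs occur among the countable ordinals [7, Chapter 15].

For $S\subseteq\omega$, let $M_S$ be a disjoint union of parts named by unary predicates, whose $n$-th part is $B$ if $n\in S$ and $A$ otherwise. The condition $n\in S$ is expressed by a $\Sigma_\alpha$ sentence. By Lemma 2, given $\mathbf\Sigma^0_\alpha$ sets $Q_n$, we can continuously send $x$ to a copy of $M_{\{n:x\in Q_n\}}$.

Suppose a $\Sigma_\alpha$ sentence holds in $M_S$.

* It holds in $M_{S'}$ for every $S'\supseteq S$. Otherwise take $Q_n=\mathcal N$ on $S$, $Q_n=Q$ on $S'\setminus S$, and $Q_n=\emptyset$ elsewhere. This would make the complement of every $\mathbf\Sigma^0_\alpha$ set $Q$ again $\mathbf\Sigma^0_\alpha$.
* It holds in $M_{S'}$ for some finite $S'\subseteq S$. Otherwise take $Q_n$ decreasing on $S$ and empty elsewhere. This would make every $\mathbf\Pi^0_{\alpha+1}$ set $\mathbf\Sigma^0_\alpha$.

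So on any family $\{M_S:S\in\mathcal S\}$, the topology $\tau_\alpha$ is generated by the conditions $n\in S$. We obtain the following examples.

| $\mathcal S$ | $\tau_\alpha$ |
|---|---|
| $\{\omega\setminus\{n\}:n\in\omega\}$ | $T_1$, not discrete |
| $\{\emptyset,\{0\}\}$ | $T_{1/2}$, not $T_1$ |
| $\{\emptyset,\{0\},\{0,1\}\}$ | $T_D$, not $T_{1/2}$ |
| $\{\{0\},\{1\}\}$ | discrete |

The last family is indiscrete at all lower levels by (O1), since both members lie $\sqsubseteq_\alpha$-above $M_\emptyset$.

For a limit $\lambda$, choose successors $\alpha_n$ increasing to $\lambda$, and use a pair of level $\alpha_n$ in the $n$-th part. The family $\{M_{[0,m)}:m\le\omega\}$ is $T_1$ at level $\lambda$. Every $\mathbf\Pi^0_\lambda$ set is a decreasing intersection of sets $Q_n\in\mathbf\Sigma^0_{\alpha_n}$, so the same coding shows that $M_\omega$ is not $\tau_\lambda$-isolated. ∎

## 4. Proof of Theorem B(a)

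Necessity follows from (1). For sufficiency we use a Borel game in which one player builds the desired map. A fixed-point lemma will rule out a winning strategy for the opponent.

Fix a continuous open surjection $\pi:\mathcal N\to Y$. For Borel $V\subseteq\mathcal N$, put $V^\sharp=(\pi^\Delta V)^\Delta$. Given an orbit $C$, call $V$ *$C$-large* if $C\subseteq V^\sharp$, and *$C$-small* otherwise. Section 2 gives three facts.

* The $C$-small Borel sets form a proper $\sigma$-ideal.
* Every $C$-large set meets $\pi^{-1}(C)$.
* If $C\sqsubseteq_\alpha D$, then every $C$-large $\mathbf\Sigma^0_\alpha$ set is $D$-large.

We refer to the last fact as *transfer*.

### 4.1. The fixed-point lemma

Let $L$ be a finite nonempty set of pairwise $\equiv_1$-equivalent orbits. For $C\in L$, put

$${\uparrow_\alpha}C=\{D\in L:C\sqsubseteq_\alpha D\},\qquad[C]_\alpha=\{D\in L:C\equiv_\alpha D\}.$$

**Lemma 3.** *Let $Z=O\setminus O'$, where $O,O'\subseteq\mathcal N$ are open and, for every $C\in L$, $O$ is $C$-large and $O'$ is $C$-small. Let $v:Z\to L$ be such that $v^{-1}({\uparrow_\alpha}C)\in\mathbf\Sigma^0_\alpha(Z)$ for all $\alpha$ and $C$. Then $v^{-1}(C)$ is $C$-large for some $C\in L$.*

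*Proof.* The space $Z$ is Polish. Transfer between members of $L$ also holds for relatively $\mathbf\Sigma^0_\alpha$ subsets of $Z$, since $V\cap Z$ and $V\cap O$ differ by a subset of $O'$.

Call $(C,\alpha)$ *good* if $v^{-1}({\uparrow_\alpha}C)$ is $C$-large. Every $(C,1)$ is good, because ${\uparrow_1}C=L$. Choose a good pair for which

$$\big(|{\uparrow_\alpha}C|,\ |[C]_\alpha|\big)$$

is lexicographically least. Put

$$M=[C]_\alpha,\qquad W=v^{-1}({\uparrow_\alpha}C),\qquad W'=v^{-1}({\uparrow_\alpha}C\setminus M).$$

If $D\in{\uparrow_\alpha}C\setminus M$, then ${\uparrow_\alpha}D\subsetneq{\uparrow_\alpha}C$, so $(D,\alpha)$ is not good. Thus $v^{-1}({\uparrow_\alpha}D)$ is $D$-small, and by transfer it is $C$-small. The set $W'$ is the union of these sets. It is therefore a $C$-small $\mathbf\Sigma^0_\alpha(Z)$ set, and $v^{-1}(M)=W\setminus W'$ is $C$-large. It suffices to prove that $M=\{C\}$.

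Suppose not. By (O2), there is a largest $\beta\ge\alpha$ such that the members of $M$ are pairwise $\equiv_\beta$-equivalent. By (O1) and the choice of $\beta$, every $D\in M$ satisfies

$${\uparrow_{\beta+1}}D\subseteq M\quad\text{and}\quad[D]_{\beta+1}\subsetneq M.$$

So we contradict minimality if we find $D\in M$ with $(D,\beta+1)$ good.

For $D\in M$, write $v^{-1}({\uparrow_{\beta+1}}D)=\bigcup_nF_{D,n}$ with $F_{D,n}\in\mathbf\Pi^0_\beta(Z)$. Choose a Polish topology $t\subseteq\mathbf\Sigma^0_\beta(Z)$ in which $W,W'$ are open and all $F_{D,n}$ are closed.

Let $U$ be the union of all $C$-small $t$-open sets. By second countability, $U$ is $C$-small. Also $W'\subseteq U$. Hence $W\setminus U$ is a nonempty $t$-Polish subspace of $v^{-1}(M)$, and it is covered by the sets $F_{D,n}$. By the Baire category theorem, there are $D\in M$, $n\in\omega$ and a $t$-open $V\subseteq W$ with

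$$\emptyset\ne V\setminus U\subseteq F_{D,n}.$$

Since $V\not\subseteq U$, the set $V$ is $C$-large. Both $V$ and $U$ are $\mathbf\Sigma^0_\beta(Z)$, and $C\equiv_\beta D$. Transfer in the two directions shows that $V$ is $D$-large and $U$ is $D$-small. Thus $F_{D,n}$ is $D$-large, and $(D,\beta+1)$ is good. ∎

### 4.2. The game

Assume $(*)$. Put $X=\mathrm{LD}(K)$, and let $c(x)=f(A)$ for $x\in\mathrm{Iso}(A)$.

By local finiteness, each $A$ has a least $\tau_2$-neighbourhood, namely the finite set $\{B\in K:A\sqsubseteq_2B\}$. Its members are pairwise $\equiv_1$-equivalent by (O1). By $(*)$, so are their $f$-images. Its learning domain is $F_\sigma$ in $X$. Therefore

$$X=\bigcup_mX_m,$$

where each $X_m$ is relatively closed and $c(X_m)$ is a finite set of pairwise $\equiv_1$-equivalent orbits.

In each round of the game, I plays a natural number, and II plays a natural number or the pass symbol $\star$. They produce $x\in\mathcal N$ and $b\in(\omega\cup\{\star\})^\omega$. A superscript minus denotes deletion of all passes. Player II wins if $x\notin X$, or if $b^-$ is infinite and $\pi(b^-)\in c(x)$.

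The game is Borel. A winning strategy for II gives the required continuous map $x\mapsto\pi(b^-)$ on $X$. So suppose that I has a winning strategy. It yields a continuous map

$$g:(\omega\cup\{\star\})^\omega\to X$$

such that $w=c\circ g$ satisfies

$$\pi(b^-)\notin w(b)\quad\text{whenever }b^-\text{ is infinite}.\tag{2}$$

Note that $g(b)\in X$ even when $b$ ends in infinitely many passes.

**Step 1: confining I to finitely many orbits.** For a finite string $s$, let $[s]$ be the corresponding cylinder. For $s\in\omega^{<\omega}$, the set

$$\Omega_s=\{b:[s]\text{ is }w(b)\text{-large}\}$$

is open, by $(*)$ applied to the invariant open set $[s]^\sharp$.

Let $T$ be the tree of strings $\sigma\in(\omega\cup\{\star\})^{<\omega}$ such that $[\rho]\subseteq\Omega_{\rho^-}$ for every $\rho\subseteq\sigma$. It contains the empty string and is closed under appending passes. Its set of branches $[T]$ is thus nonempty and closed.

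The closed sets $g^{-1}(X_m)$ cover $[T]$. By the Baire category theorem, there are $\sigma_0\in T$ and $m$ such that

$$w\big([T]\cap[\sigma_0]\big)\subseteq L:=c(X_m).$$

For an open set, $C$-largeness does not depend on $C\in L$, so we just say *large* or *small*. Put $s_0=\sigma_0^-$. The branch $\sigma_0\star^\omega$ shows that $[s_0]$ is large. Let $O'$ be the union of all small cylinders, and put $Z=[s_0]\setminus O'$.

**Step 2: playing any point of $Z$ inside $T$.** For each $s\supseteq s_0$ with $[s]$ large, we define $\sigma_s\in T$ extending $\sigma_0$, with $\sigma_s^-=s$. Start with $\sigma_{s_0}=\sigma_0$.

Suppose $\sigma_s$ is defined and $[s^\frown i]$ is large. The branch $\sigma_s\star^\omega$ has its $w$-value in $L$, so it belongs to $\Omega_{s^\frown i}$. By openness, $[\sigma_s\star^k]\subseteq\Omega_{s^\frown i}$ for some $k$. Set $\sigma_{s^\frown i}=\sigma_s\star^k i$. This string lies in $T$.

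Now $e(z)=\bigcup_{n\ge|s_0|}\sigma_{z\restriction n}$ defines a continuous map $e:Z\to[T]\cap[\sigma_0]$ with $e(z)^-=z$.

**Step 3: the contradiction.** Put $v=w\circ e:Z\to L$. Since $L$ is finite, each ${\uparrow_\alpha}C$ consists of the members of $L$ contained in a single invariant $\mathbf\Sigma^0_\alpha$ set. By $(*)$ and the continuity of $g\circ e$, the map $v$ satisfies the hypothesis of Lemma 3.

Hence some $v^{-1}(C)$ is $C$-large, and it contains a point $z$ with $\pi(z)\in C$. For $b=e(z)$ we get $\pi(b^-)\in w(b)$, contradicting (2). ∎

### 4.3. Proof of the Corollary

The *level* of a pair $\{A,B\}$ is the least $\gamma$ with $A\not\equiv_\gamma B$. Its *type* is $(\gamma,0)$ if $A,B$ are $\sqsubseteq_\gamma$-incomparable, and $(\gamma,1)$ otherwise. Order the possible types, with $\gamma$ a successor, lexicographically.

Suppose $K$ is finite and all its pairs have type at most that of $\{A,B\}$. We claim that any two members of $K$ are separated by a map $K\to\{A,B\}$ preserving every $\sqsubseteq_\alpha$.

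Preservation below the level $\gamma$ of $\{A,B\}$ is automatic. Above $\gamma$, the relation $\sqsubseteq_\alpha$ is equality on $K$, by (O1). For type $(\gamma,0)$ this is also true at $\gamma$, so any separating map works. For type $(\gamma,1)$, say $A\sqsubseteq_\gamma B$. Choose a $\Sigma_\gamma$ sentence distinguishing the two members, and send its models to $B$ and all other members to $A$. This proves the claim.

By Theorem B(a), these maps lift continuously. If $\{A,B\}$ is $E$-learnable, then $K$ therefore reduces to a finite power of $E$, and to $E$ itself when $K$ is a pair.

Let $J$ be the initial segment generated by the types of $E$-learnable pairs. We have shown that a pair is learnable exactly when its type is in $J$, so $J$ is nonempty and proper. Under either hypothesis of the Corollary, a family of the kind considered is learnable exactly when all its pairs have type in $J$. There are three cases.

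* If $J$ has maximum $(\gamma,0)$, we get the $\Sigma_\gamma$-antichains.
* If $J$ has maximum $(\gamma,1)$, we get the $\Sigma_\gamma$-partial orders.
* Otherwise $J$ consists of all types of level below a limit $\lambda$, and we get the $\Sigma_\lambda$-partial orders. ∎

## 5. Proof of Theorem B(b)

For nonempty $S\subseteq\{3,4,\dots\}$, let $F(S)$ consist of infinitely many cycles of each length in $S$, glued at a single vertex, the *centre*. Put

$$\begin{gathered}
H_n=\{4,6,\dots,2n+4\},\qquad H_\omega=\{4,6,\dots\},\qquad R=\{3,5,7,\dots\},\\
S_n=R\setminus\{3,2n+5\},\qquad S_\omega=R\setminus\{3\}.
\end{gathered}$$

For $n\le\omega$, define

$$A_n=F(H_n),\qquad B_n=F(H_n)\sqcup F(S_n)\sqcup\bigsqcup_{i<\omega}F(R).$$

Let $K=\{A_n:n\le\omega\}$ and $K'=\{B_n:n\le\omega\}$.

**The topologies agree.** Both families have the following properties.

* The $n$-th graph embeds in the $m$-th whenever $n\le m$. For $K'$, embed $F(S_n)$ in a copy of $F(R)$.
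* For finite $n$, the $m$-th graph has a cycle of length $2n+4$ exactly when $m\ge n$.
* The graphs of finite index are naturally induced subgraphs of the graph of index $\omega$. Every finite set of its vertices lies in all but finitely many of them.

Since $\Pi_1$ formulas pass to substructures, the third property shows that a $\Sigma_2$ sentence true at index $\omega$ is true at almost all indices.

Consequently, on the index set $\omega+1$, the nonempty $\tau_1$-open sets are exactly the intervals $[n,\omega]$ with $n<\omega$. The topology $\tau_2$ is the order topology, and $\tau_\alpha$ is discrete for $\alpha\ge3$. So $K$ and $K'$ are syntactically equivalent $\Sigma_1$-partial orders. In particular, they are $E_{range}$-learnable.

**Learnability differs.** On the space of graphs with domain $\omega$, let $E$ have the classes $\mathrm{Iso}(B_n)$, $n\le\omega$, with all other classes singletons. It is Borel, and the identity map shows that it learns $K'$.

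Suppose $\Gamma$ witnesses that $E$ learns $K$. For $n\ge1$, the set $\{A_n\}$ is not $\tau_1$-closed. By (1), $\mathrm{Iso}(A_n)$ cannot be the $\Gamma$-preimage of a singleton, so it is mapped into some $\mathrm{Iso}(B_{f(n)})$. The map $f$ is injective, and pulling back open sets shows that it is monotone. Thus $f$ is strictly increasing and $f(\omega)=\omega$.

For $z\in(H_\omega)^\omega$, let $G_z$ be the graph obtained by successively attaching cycles of lengths $z(0),z(1),\dots$ to a centre, numbering the vertices as they appear. The map $z\mapsto G_z$ is continuous. Let $D_n$ be the set of $z\in(H_n)^\omega$ taking each value in $H_n$ infinitely often. Then $G_z\cong A_n$ for $z\in D_n$. Put $D=\bigcup_{1\le n\le\omega}D_n$.

Say that a finite string $\sigma$ *forces* a property if $\Gamma(G_z)$ has it for every $z\in D$ extending $\sigma$. By continuity, each open property of $\Gamma(G_z)$ is forced by an initial segment of $z$. Call a vertex *marked* if it has degree at least three and lies on an odd cycle. This is an open property.

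*Claim. For each vertex $u$, every string $\sigma$ has an extension forcing that $u$ is unmarked or lies on a triangle.*

If $\sigma$ does not already force that $u$ is unmarked, extend it to force that $u$ is marked. Choose a finite $n\ge1$ and $z\in D_n$ extending the resulting string. In $\Gamma(G_z)\cong B_{f(n)}$, the vertex $u$ is the centre of a copy of $F(S_{f(n)})$ or of $F(R)$. In either case it lies on a cycle of length

$$\ell=2f(n+1)+5.$$

A longer initial segment of $z$ forces this. Extend that segment to some $z'\in D_{n+1}$. In $\Gamma(G_{z'})\cong B_{f(n+1)}$, the vertex $u$ is a centre lying on a cycle of odd length $\ell\notin S_{f(n+1)}$. So it is the centre of a copy of $F(R)$, and it lies on a triangle. An initial segment of $z'$ forces this, which proves the Claim.

Apply the Claim successively to all vertices, appending entries between the steps so that the limit $z$ belongs to $D_\omega$. Every marked vertex of $\Gamma(G_z)$ then lies on a triangle. But $\Gamma(G_z)\cong B_\omega$, in which the centre of $F(S_\omega)$ is marked and lies on no triangle. This is a contradiction. ∎

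## 6. Proof of Theorem C

Call a relation $F$ *stable* if $(=_\omega\times F)\le_cF$. Tagging the entries of the $n$-th sequence with $n$ gives, for stable $F$,

$$(F^+)^\omega\le_c(=_\omega\times F)^+\le_cF^+.\tag{3}$$

Tagging also shows that $F^+$ is stable. A product with a stable factor is stable. Thus every $E^{\xi+}$ is stable and Borel.

Say that $F$ *codes* $Q\subseteq\mathcal N$ if a continuous map sends $Q$ into one $F$-class and its complement into a different one. Our coding generalizes the "full" and "initial" elements of [4].

**(a)** Consider distinct $E^+$-classes, given by countable sets $\mathcal A,\mathcal A'$ of $E$-classes. We may assume there is $C\in\mathcal A\setminus\mathcal A'$. Choose $V\in\mathbf\Sigma^0_r$ containing $C$ and missing $\bigcup\mathcal A'$. The $\mathbf\Sigma^0_r$ set

$$\{(y_i)_i:\exists i\ y_i\in V\}\tag{4}$$

contains the first $E^+$-class and misses the second. Pulling it back along a reduction and taking the Vaught transform shows that every $E^+$-learnable family is a $\Sigma_r$-partial order.

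For the converse, we show that $E^+$ codes every $Q\in\mathbf\Sigma^0_{\gamma+1}$ with $0\le\gamma<r$. Write $Q=\bigcup_nP_n$, where the $P_n$ are $\mathbf\Pi^0_\gamma$, or clopen if $\gamma=0$. There are a class $C$, a nonempty countable set $\mathcal A$ of other classes, and continuous maps $f_n$ with

$$f_n(P_n)\subseteq C,\qquad f_n(\mathcal N\setminus P_n)\subseteq\bigcup\mathcal A.$$

For $\gamma=0$, any two classes suffice, and they exist by stability. For $\gamma\ge1$, use $\gamma<r$ and Lemma 2.

Interleave $(f_n(x))_n$ with a fixed sequence of representatives of $\mathcal A$. The result enumerates $\mathcal A\cup\{C\}$ if $x\in Q$, and $\mathcal A$ otherwise. So $E^+$ codes $Q$.

The members of a $\Sigma_r$-partial order are distinguished by countably many sentences, each $\Sigma_{\gamma+1}$ for some $\gamma<r$. Coding their sets of models gives a reduction to $(E^+)^\omega$. Now apply (3).

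**(b)** We use an immediate consequence of the definition of $r(F)$:

(†) If a continuous map sends $P\subseteq\mathcal N$ into one $F$-class and its complement into countably many other classes, then $P\in\mathbf\Sigma^0_{r(F)}$.

We prove by induction that, for $n<\omega$ and limit $\lambda$,

$$r(E^{n+})=r+2n,\qquad r(E^{(\lambda+n)+})=r+\lambda+2n+1.\tag{5}$$

By (a), this gives the theorem at successor $\xi$. Limit $\xi$ is handled in the course of the induction.

*Successor step.* Let $F$ be stable, with $s=r(F)$ a successor. By (4), each $F^+$-class is separated from any other by a set in $\mathbf\Sigma^0_s\cup\mathbf\Pi^0_s$. Taking countable intersections gives $r(F^+)\le s+2$.

Choose $P\in\mathbf\Pi^0_{s+1}\setminus\mathbf\Sigma^0_{s+1}$, and write it as a decreasing intersection of $\mathbf\Sigma^0_s$ sets $Q_n$. Code every $Q_n$ in $F^+$ and apply (3). The class assigned to $x$ records exactly the initial segment $\{n:x\in Q_n\}$ of $\omega$. There are only countably many such segments, so (†) gives $r(F^+)>s+1$. Hence $r(F^+)=s+2$.

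*Limit step.* By induction, the ordinals $r(E^{\xi+})$, $\xi<\lambda$, increase strictly to $\mu=r+\lambda$. Distinct $E^{\lambda+}$-classes differ in some coordinate, so they are separated by a set of Borel class below $\mu$. It follows that $r(E^{\lambda+})\le\mu+1$, and that every $E^{\lambda+}$-learnable family is a $\Sigma_\mu$-partial order.

Each set of Borel class below $\mu$ is coded by $E^{(\xi+1)+}$ for all sufficiently large $\xi<\lambda$. So countably many such sets can be coded in distinct coordinates of $E^{\lambda+}$, with the unused coordinates constant. By (O2), this shows that every $\Sigma_\mu$-partial order is $E^{\lambda+}$-learnable.

Finally, write some $P\in\mathbf\Pi^0_\mu\setminus\mathbf\Sigma^0_\mu$ as a decreasing intersection of sets of lower classes, and code those sets. By (†), $r(E^{\lambda+})>\mu$. This proves (5). ∎

## 7. Proof of Theorem D

Recall that $E_0$ is eventual equality on $2^\omega$ and $E_3=E_0^\omega$.

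**Lemma 4.** *Let $d$ be a pseudometric on a Polish space whose open balls are $F_\sigma$, and let $E=\{(x,y):d(x,y)=0\}$. Then every $E$-learnable family is $E_3$-learnable.*

*Proof.* A reduction induces a metric $d$ on $K$. By (1), its open balls belong to $\tau_2$, and hence so do all metrically open sets.

Fix distinct $A,B\in K$. Since $K$ is countable, we can choose $0<\varepsilon<d(A,B)$ that is not a distance from $A$ to any member of $K$. The ball $U$ of radius $\varepsilon$ about $A$ is metrically clopen. Thus both $U$ and $K\setminus U$ belong to $\tau_2$.

Write $\mathrm{LD}(K)=\bigcup_mF_m$, with each $F_m$ relatively closed and contained in $\mathrm{LD}(U)$ or in its complement. On input $x$, at stage $t$, find the least $m$ such that $F_m$ meets $[x\restriction t]$. Output $1$ if $F_m\subseteq\mathrm{LD}(U)$, and $0$ otherwise.

The chosen index stabilizes at the least $m$ with $x\in F_m$. So the output is eventually $1$ on $\mathrm{LD}(U)$ and eventually $0$ elsewhere. Using one column for each pair $A,B$ gives a continuous reduction to $E_3$. ∎

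By Solecki's theorem [13], an analytic P-ideal containing the finite sets has the form

$$I=\{a:\|a\|=0\},\qquad\|a\|=\inf_n\varphi(a\setminus n),$$

for a finite lower semicontinuous submeasure $\varphi$. The pseudometric $d(x,y)=\|x\triangle y\|$ has $F_\sigma$ open balls, because

$$\{y:d(x,y)<\varepsilon\}=\bigcup_n\ \bigcup_{q\in\mathbb Q,\ q<\varepsilon}\{y:\varphi((x\triangle y)\setminus n)\le q\}.$$

By Lemma 4, every $E_I$-learnable family is $E_3$-learnable. If $I$ is $F_\sigma$, then every $E_I$-learnable family is $\tau_2$-discrete by (1), and so is $E_0$-learnable [2, 3].

The matching lower bounds are known reductions (see [13]), which we recall. Since $\|\omega\|>0$, lower semicontinuity gives disjoint finite sets $s_j$ with $\varphi(s_j)>\|\omega\|/2$. The map $x\mapsto\bigcup_{j\in x}s_j$ continuously reduces $E_0$ to $E_I$.

If $I$ is not $F_\sigma$, it is not an open ball, so there are sets $a_k$ with $0<\|a_k\|<2^{-k}$. Deleting finite sets, we may assume $\varphi(a_k)<2^{-k}$. Choose pairwise disjoint finite sets $s_{k,j}\subseteq a_k$ with $\varphi(s_{k,j})>\|a_k\|/2$. For $x\subseteq\omega^2$, put

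$$\Phi(x)=\bigcup_{(k,j)\in x}s_{k,j}.$$

This map is continuous and preserves symmetric differences. If column $k$ of $x$ is infinite, then $\|\Phi(x)\|\ge\|a_k\|/2$. If all columns are finite, then $\|\Phi(x)\|\le\sum_{k\ge m}2^{-k}$ for every $m$. So $\Phi$ reduces $E_3$ to $E_I$.

The density-zero ideal is an analytic P-ideal that is not $F_\sigma$. Therefore $Z_0\equiv_{\mathrm{Learn}}E_3$. ∎
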